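\documentclass[11pt]{article}
\usepackage{amsthm,amsmath,amssymb,tikz,geometry,enumerate}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\newenvironment{poc}{\begin{proof}[Proof of claim]}{\end{proof}}
\newcommand{\floor}[1]{\left\lfloor{#1}\right\rfloor}
\newcommand{\ceil}[1]{\left\lceil{#1}\right\rceil}
\newcommand{\case}[1]{\smallskip\noindent{\bf Case #1.}}
\DeclareMathOperator{\ex}{ex}

\title{The smallest connected extremal number of a $k$-vertex tree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\ex_c(n,T)$ be the largest size of a connected $n$-vertex graph with no copy of a tree $T$. Jiang, Liu and Salia proved that, for large $n$, its minimum over all $k$-vertex trees is $(1/4+o_k(1))kn$, with brooms giving the upper bound. We determine this minimum for every $k\ge4$, up to an additive term independent of $n$. The coefficient of $n$ is $\floor{k/2}/2$, as for the best broom, unless $k\equiv2\pmod4$ and $k\ge14$. For these $k$ it is strictly smaller, and it is attained by exactly one tree, which is not a broom. We also characterize the trees that are asymptotically extremal as $k\to\infty$.
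\end{abstract}

\section{Introduction}
The extremal number $\ex(n,F)$ is the largest number of edges in an $n$-vertex graph with no subgraph isomorphic to $F$. Erd\H{o}s and Gallai~\cite{EG} showed that it is at most $(k-2)n/2$ when $F$ is the $k$-vertex path, and Erd\H{o}s and S\'os~\cite{Erdos} conjectured the same bound for every $k$-vertex tree. The conjecture was proved in 2026 by GPT-6 Astra. Riordan and Scott~\cite{RS} simplified the proof and showed that, unless the tree is a star, equality holds only for disjoint unions of copies of $K_{k-1}$.

It is therefore natural to study the \emph{connected extremal number} $\ex_c(n,F)$, in which the host graph must be connected. Kopylov~\cite{Kopylov} determined it for paths, and Balister, Gy\H{o}ri, Lehel and Schelp~\cite{BGLS} found the extremal graphs. Caro, Patk\'os and Tuza~\cite{CPT} considered general trees and asked how small it can be. Following~\cite{JLS}, put
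\[
\rho(T):=\limsup_{n\to\infty}\frac{2\ex_c(n,T)}{n}
\qquad\text{and}\qquad
\gamma_k:=\min\Big\{\frac{\rho(T)}{k-2}:\ T\text{ is a $k$-vertex tree}\Big\}.
\]
The results of~\cite{CPT} place $\gamma_k$ asymptotically between $1/3$ and $2/3$, and Jiang, Liu and Salia~\cite{JLS} proved that $\gamma_k\to1/2$. Their upper bound comes from \emph{brooms}, that is, stars with one edge subdivided any number of times. The best broom has $\rho=\floor{k/2}$.

We determine $\gamma_k$ for every $k$, and the answer shows that brooms are not always best. Throughout, $m:=\floor{k/2}$. Call $k$ \emph{exceptional} if $k\equiv2\pmod4$ and $k\ge14$, and define
\[
\lambda_k:=\begin{cases}m-1+\theta_m&\text{if $k$ is exceptional,}\\ m&\text{otherwise,}\end{cases}
\qquad\text{where}\qquad
\theta_m:=\max\Big\{\frac{6}{m+2},\ \frac{m^2-12m+31}{2m^2-5m-11}\Big\}.
\]

\begin{theorem}\label{thm:main}
For every $k\ge4$, the minimum of $\ex_c(n,T)$ over all $k$-vertex trees $T$ is $\lambda_kn/2+O_k(1)$. In particular,
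\[\gamma_k=\frac{\lambda_k}{k-2}.\]
\end{theorem}

For odd $m\ge7$ we have $0<\theta_m\le2/3$. The first term in $\theta_m$ is the larger one for $m\le19$ and the second for $m\ge21$, and $\theta_m\to1/2$. For example, $\gamma_{14}=5/9$, whereas brooms give only $7/12$.

To describe the extremal tree, let $D(\ell,p,a,b)$ be obtained from a path of length $p$ with ends $v$ and $u$ by attaching to $v$ a pendant path on $\ell$ new vertices and $a$ leaves, and attaching $b$ leaves to $u$. The tree $D_m:=D(m-2,2,2,m-3)$ has $2m$ vertices; see Figure~\ref{fig}. The lower bound in Theorem~\ref{thm:main} is the following.

\begin{theorem}\label{thm:lower}
Every tree $T$ on $k\ge4$ vertices satisfies $\ex_c(n,T)\ge\lambda_kn/2-O_k(1)$. If $k$ is exceptional and $T\ne D_m$, then $\rho(T)>\lambda_k$.
\end{theorem}

For non-exceptional $k$ a broom gives the matching upper bound (Proposition~\ref{prop:broom}). For exceptional $k$ we prove it by a discharging argument.

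\begin{theorem}\label{thm:upper}
For every odd $m\ge7$ we have $\ex_c(n,D_m)\le\lambda_{2m}n/2+O_m(1)$.
\end{theorem}

Our last result identifies the trees that attain the limit $1/2$. A \emph{leg} of a tree is a path that starts at a leaf and all of whose vertices have degree at most two in the tree.

\begin{theorem}\label{thm:stab}
Let $T_k$ be a $k$-vertex tree for each $k$. Then $\rho(T_k)=(1/2+o(1))k$ if and only if $T_k$ has a leg on $(1/2+o(1))k$ vertices whose deletion leaves a tree with a colour class of size $o(k)$.
\end{theorem}

The Erd\H{o}s--S\'os theorem is used only in the proof of Theorem~\ref{thm:stab}.

\medskip

\noindent\textbf{Organization.} Section~\ref{sec:prelim} collects the constructions and tools. Theorems~\ref{thm:lower}, \ref{thm:upper} and~\ref{thm:stab} are proved in Sections~\ref{sec:lower}, \ref{sec:upper} and~\ref{sec:stab}, and Section~\ref{sec:end} lists what remains open.

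\section{Preliminaries}\label{sec:prelim}
\subsection{Forks and links of a tree}
We write $|G|$ and $e(G)$ for the order and size of $G$, and $e(U,V)$ for the number of edges between disjoint sets $U$ and $V$. A \emph{fork} of a tree $T$ is a vertex of degree at least three. A \emph{link} is a path between two forks whose interior vertices have degree two. The \emph{branches at} a vertex $y$ are the components of $T-y$. Let $\ell(T)$ be the largest number of vertices in a leg, $p(T)$ the largest number of edges in a link, and $\alpha(T)$ the size of the smaller colour class.

\subsection{Constructions}
Say that $T$ \emph{admits} $\beta$ if $\ex_c(n,T)\ge\beta n/2-O_k(1)$. Each family below repeats a fixed piece many times, and its \emph{degree} is the limit of the average degree. Truncating the last piece gives a connected subgraph of any prescribed order and loses $O_k(1)$ edges. So if the family is $T$-free, then $T$ admits its degree.

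\medskip

\noindent\textbf{The families $\mathsf S(x,L)$ and $\mathsf P(x,L)$.} These are the graphs of~\cite{JLS}, with the clique size and the path length now chosen independently; see also~\cite[Proposition 1.4]{CPT}. In $\mathsf S(x,L)$, each of many copies of $K_x$ is joined to a common centre by a path with $L$ interior vertices. In $\mathsf P(x,L)$, each vertex of a long path, the \emph{spine}, is joined to its own copy of $K_x$ by a path with $L\ge1$ edges. In both families a piece has $x+L$ vertices and $\binom x2+L+1$ edges, so the degree is
\[
g(x,L):=2+\frac{(x-1)(x-2)}{x+L}.
\]
For $x\ge2$ this increases with $x$. Since $g(m+L+1,L)=m+\frac{(L+1)(L+2)}{m+2L+1}$,
\begin{equation}\label{eq:g}
g(x,L)>m\quad\text{whenever }x\ge m+L+1.
\end{equation}

\noindent\textbf{The family $\mathsf Q(s)$.} Join each vertex of a spine by single edges to its own $s$ copies of $K_{m+1}$. The degree is $m+\frac{2s+2-m}{s(m+1)+1}$.

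\medskip

\noindent\textbf{The family $\mathsf H$.} Let $m\ge7$. A \emph{bulb} is a $K_m$ together with a further vertex, its \emph{tip}, adjacent to exactly $m-4$ vertices of the clique. Take a rooted tree of depth three in which the root has many children, each vertex of depth one has $m-4$ children, and each vertex of depth two has two children. Make each vertex of depth three the tip of a new bulb. A piece has $(m-4)(2m+3)+1$ vertices and $(m-4)(m^2+m-5)+1$ edges, so the degree is
\[
m-1+\frac{m^2-12m+31}{2m^2-5m-11}.
\]

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.85,dot/.style={circle,fill,inner sep=1.4pt}]
\node[dot,label=below:$u$] (u) at (0,0){};
\node[dot,label=below:$z$] (z) at (1,0){};
\node[dot,label=below:$v$] (v) at (2,0){};
\node[dot] (y1) at (3,0){};
\node[dot] (y2) at (4.2,0){};
\node[dot] (y3) at (5.2,0){};
\draw (u)--(z)--(v)--(y1) (y2)--(y3);
\draw[dashed] (y1)--(y2);
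\foreach \t in {-0.7,-0.3,0.7}{\draw (u)--(\t,1) node[dot]{};}
\foreach \t in {1.7,2.3}{\draw (v)--(\t,1) node[dot]{};}
\node at (0.2,1){$\cdots$};
\node at (0,1.5){$m-3$};
\node at (4.1,0.5){$m-2$};
\begin{scope}[xshift=10cm]
\node[dot,label=right:{\small root}] (r) at (0,2){};
\node[dot] (a) at (0,1.2){};
\draw (r)--(a);
\node at (0,0.4){$\cdots$};
\foreach \t in {-1.5,1.5}{
 \draw (a)--(\t,0.4) node[dot]{};
 \foreach \d in {-0.65,0.65}{
  \draw (\t,0.4)--(\t+\d,-0.3) node[dot]{};
  \draw (\t+\d,-0.3)--(\t+\d-0.25,-0.87);
  \draw (\t+\d,-0.3)--(\t+\d+0.25,-0.87);
  \draw (\t+\d,-1.3) circle (0.5) node{$K_m$};}}
\end{scope}
\end{tikzpicture}
\caption{The tree $D_m$ and one piece of $\mathsf H$.}\label{fig}
\end{figure}

\begin{lemma}\label{lem:free}
Let $T$ be a $k$-vertex tree that is not a path, and let $\ell=\ell(T)$.
\begin{enumerate}[(i)]
\item If $T$ has at least two forks, then $\mathsf S(k-\ell-1,p(T))$ is $T$-free.
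\item If every fork has degree at least four and every link has at most $2L$ edges, then $\mathsf P(k-\ell-1,L)$ is $T$-free.
\item If $T$ has a vertex of degree at least $s+3$ all of whose branches have at most $k-m-2$ vertices, then $\mathsf Q(s)$ is $T$-free.
\item $\mathsf H$ is $D_m$-free.
\end{enumerate}
\end{lemma}

\begin{proof}
In (i), a fork must be mapped to the centre or into a clique. The centre and the cliques are pairwise at distance more than $p(T)$, so the two ends of every link lie in a common clique. In (ii), forks must be mapped into cliques, and distinct cliques are at distance more than $2L$. In both cases all forks lie in one clique, which is attached to the rest of the graph by a bridge. The part of $T$ beyond this bridge contains no fork, so it is empty or a leg. Hence $k\le(k-\ell-1)+\ell$, a contradiction.

In (iii), the given vertex must be mapped into a clique, and only one of its branches can leave that clique. Hence $k\le(m+1)+(k-m-2)$, a contradiction.

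In (iv), the vertex $u$ has degree $m-2$, so it is mapped to the root or into a copy of $K_m$. The vertex $v$ has degree four and shares a neighbour with $u$. As the vertices of depth two have degree three, $u$ and $v$ must lie in one bulb. Only a leg can leave the bulb, so $2m\le(m+1)+(m-2)$, a contradiction.
\end{proof}

\subsection{Other tools}
We use three known theorems.

\begin{theorem}[Erd\H{o}s and Gallai~\cite{EG}]\label{thm:EG}
If $j\ge2$ and $2e(F)>j(|F|-1)$, then $F$ has a cycle of length at least $j+1$.
\end{theorem}

It follows that if $F$ is connected, $j\ge1$ and $2e(F)>j(|F|-1)$, then every vertex of $F$ starts a path on $j+1$ vertices. We refer to this as the rooted form of Theorem~\ref{thm:EG}.

\begin{theorem}[Erd\H{o}s--S\'os theorem, see~\cite{RS}]\label{thm:ES}
Every graph of average degree more than $j-2$ contains every $j$-vertex tree.
\end{theorem}

\begin{theorem}[Mader~\cite{Mader}, in the form of {\cite[Theorem 1.4.3]{Diestel}}]\label{thm:Mader}
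Let $\kappa$ be a positive integer. Every graph of average degree $\beta\ge4\kappa$ has a $(\kappa+1)$-connected subgraph of average degree more than $\beta-2\kappa$.
\end{theorem}

For $\ell\ge3$, an \emph{$\ell$-anchor} is a cycle of length at least $\ell$ or a path on $2\ell$ vertices. Every vertex of an $\ell$-anchor starts a path on $\ell$ vertices inside it. To add an \emph{$\ell$-tail} to a graph is to join one of its vertices to an end of a new path on $\ell$ vertices.

\begin{lemma}\label{lem:anchor}
Suppose that $2e(F)\le\beta(|F|+\ell)$ for every connected graph $F$ to which an $\ell$-tail can be added so that the result is $T$-free. If a connected $T$-free graph $G$ has an $\ell$-anchor $Z$, then
\[2e(G)\le\beta|G|+(\beta\ell+2)\sum_{y\in Z}d(y).\]
\end{lemma}

\begin{proof}
Each component of $G-Z$ has an $\ell$-tail inside $Z$. Both the number of these components and the number of edges meeting $Z$ are at most $\sum_{y\in Z}d(y)$.
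\end{proof}

The next lemma handles graphs with few disjoint anchors.

\begin{lemma}\label{lem:petal}
For integers $\ell\ge3$ and $r,t\ge1$ there is $c_0$ with the following property. If $e(G)>r|G|+c_0$, then $G$ has $t$ disjoint $\ell$-anchors, or there are a vertex set $X$ and at least $t2^{|X|}$ disjoint connected induced subgraphs of $G-X$, called \emph{petals}, such that every petal $C$ satisfies the following.
\begin{enumerate}[(P1)]
\item $C$ has no cycle of length at least $\ell$, and every vertex of $X$ has a neighbour in $C$.
\item Every nonempty $S\subseteq V(C)$ meets more than $r|S|$ edges of $G[V(C)\cup X]$.
\item $e(C,X)>r|C|-(\ell-1)(|C|-1)/2$.
\item Every $W\in X$ starts a path with at least $\max\{1,2(r-|X|+1)\}$ further vertices, all of them in $C$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose there are no $t$ disjoint $\ell$-anchors. Then $G$ has no path on $N:=2\ell t$ vertices. Among the induced subgraphs maximizing $e(H)-r|H|$, let $H$ have the fewest vertices. Then $e(H)>c_0$, and every nonempty $S\subseteq V(H)$ meets more than $r|S|$ edges of $H$.

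A depth-first search forest of $H$ has depth less than $N$. Put $M:=2^N(t2^N+t)$. If $c_0$ is large, the forest has $M$ trees or a vertex with $M$ children. In the latter case delete that vertex and its ancestors. In either case we have removed at most $N$ vertices from $H$ and left at least $M$ components. At least $t2^N+t$ of these have the same neighbourhood $X$ in $H$, and fewer than $t$ contain a cycle of length at least $\ell$. The others satisfy (P1) and (P2).

Property (P3) follows from (P1), (P2) and Theorem~\ref{thm:EG}. By (P2) we also have $e(C)+e(C,\{W\})>(r-|X|+1)|C|$, so (P4) follows from the rooted form of Theorem~\ref{thm:EG} applied to $G[V(C)\cup\{W\}]$.
\end{proof}

For completeness we include the upper bound for brooms. It is a case of the broom theorem of~\cite{JLS} when $k\ge11$, and the argument follows~\cite{CPT,JLS}.

\begin{proposition}\label{prop:broom}
Let $k\ge4$, and let $T$ be the broom in which one vertex carries $m$ leaves and a leg on $\ell=k-m-1$ vertices. Then $\ex_c(n,T)\le mn/2$ for all large $n$.
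\end{proposition}

\begin{proof}
Let $y$ have maximum degree in a connected $T$-free graph $G$ of large order $n$. We may assume $d(y)\ge m+1$. If $d(y)<k-1$, then some vertex is at distance $\ell$ from $y$, and a shortest path to it extends to a copy of $T$. Hence $d(y)\ge k-1$, and so $y$ starts no path on $\ell+1$ vertices. The rooted form of Theorem~\ref{thm:EG} gives $2e(G)\le\ell(n-1)\le mn$.
\end{proof}

Theorem~\ref{thm:main} follows from Theorems~\ref{thm:lower} and~\ref{thm:upper} and Proposition~\ref{prop:broom}.

\section{Proof of Theorem~\ref{thm:lower}}\label{sec:lower}
As $\lambda_k\le m$, with strict inequality for exceptional $k$, we may assume that $T$ does not admit $m$. Write $\alpha=\alpha(T)$. Three constructions from~\cite{CPT} give the following.
\begin{enumerate}[(a)]
\item $2\alpha\le m+1$, because $K_{\alpha-1,n-\alpha+1}$ is $T$-free.
\item $\Delta(T)\le m$, because there are connected graphs of every large order in which all degrees equal $m$, except possibly one equal to $m-1$.
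\item Some vertex $c$ of $T$ has only branches with at most $m-1$ vertices. Otherwise the join of one vertex with many disjoint copies of $K_{m-1}$ is $T$-free, and this family has degree $m$.
\end{enumerate}
Since $2(m-1)<k-1$, the vertex $c$ is a fork.

\case{1} $c$ is the only fork. The colour class not containing $c$ has at least half of every branch, and hence at least $m>(m+1)/2$ vertices. By (a) the smaller class contains $c$, so $2(\alpha-1)=k-1-j$, where $j$ is the number of branches at $c$ of odd order. Now (a) and (b) give $k-m\le j\le d(c)\le m$. Thus $k=2m$ and there are exactly $m$ branches, all of odd order. Their orders sum to $2m-1$, so $m$ is odd. By (c) each has at most $m-2$ vertices, which forces $m\ge5$. By Lemma~\ref{lem:free}(iii), $\mathsf Q(m-3)$ is $T$-free. Its degree exceeds $m$, a contradiction.

\case{2} $T$ has at least two forks. Write $\ell=\ell(T)$ and $p=p(T)$. Lemma~\ref{lem:free}(i) and~\eqref{eq:g} give $k-\ell-1\le m+p$. Together with (a), this yields
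\begin{equation}\label{eq:lp}
\ell+p\ge m-1\qquad\text{and}\qquad2\alpha\le\ell+p+2.
\end{equation}

\begin{claim}\label{cl:shape}
$T=D(\ell,p,a,b)$ for some $a\ge1$ and $b\ge2$. Moreover, $p$ is even and $2\floor{\ell/2}+p\le m-1$.
\end{claim}

\begin{poc}
Let $S$ be a colour class of size $\alpha$. Let $x_0\dots x_p$ be a longest link, and let $y_1\dots y_\ell$ be a longest leg, with $y_1$ adjacent to the fork $y_0$.

Suppose that $y_0\notin\{x_0,x_p\}$. Choose neighbours $z_0$ of $x_0$ and $z_p$ of $x_p$ that are off the link and differ from $y_0$. The paths $y_0y_1\dots y_\ell$ and $z_0x_0\dots x_pz_p$ are disjoint, and they contain at least $\ell/2$ and $(p+2)/2$ vertices of $S$, respectively. By~\eqref{eq:lp} both bounds are attained and the two paths cover $S$. Equality implies $y_0,z_0,z_p\notin S$. So every neighbour of $y_0$ lies in $S$, and is either $y_1$ or on the link. As $T$ is a tree, this gives $d(y_0)\le2$, a contradiction.

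We may thus assume $y_0=x_0$. Let $z_p$ be a neighbour of $x_p$ off the link. The path $R=y_\ell\dots y_1x_0\dots x_pz_p$ contains at least $\floor{(\ell+p+2)/2}$ vertices of $S$, so it covers $S$ by~\eqref{eq:lp}. Hence every vertex off $R$ is a leaf attached to a vertex of $S$. Both $x_0$ and $x_p$ have neighbours off $R$, so they lie in $S$. Therefore $p$ is even, $z_p\notin S$, and $z_p$ is a leaf. This shows that $T=D(\ell,p,a,b)$ with $v=x_0$ and $u=x_p$. Finally, $\alpha=\floor{\ell/2}+p/2+1$, and (a) gives the stated inequality.
\end{poc}

In particular $p\ge2$ and $\ell\le m-p$. The branch at $u$ containing $v$ has $p+\ell+a\ge m$ vertices, so $c=v$. Consequently
\[
p+b\le m-1\qquad\text{and}\qquad a=k-1-\ell-(p+b)\ge k-m-\ell\ge2.
\]

Suppose first that $b=2$, so that $a\ge k-m-3$. If $p+2\le k-m-2$, then $\mathsf Q(a-1)$ is $T$-free by Lemma~\ref{lem:free}(iii). Here $a\ge\max\{m-3,3\}$, so $2a\ge m$ and $T$ admits $m$. Otherwise $k=2m$ and $p=m-3$, so $m\ge5$ is odd and $\ell\le3$. By Lemma~\ref{lem:free}(i), $T$ admits
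\[
g(k-\ell-1,p)\ge g(2m-4,m-3)=m+\frac{m^2-9m+16}{3m-7},
\]
which exceeds $m$ if $m\ge7$. If $m=5$ and $\ell\le2$, then $T$ admits $g(7,2)>5$. If $m=5$ and $\ell=3$, then $T=D(3,2,2,2)$. Consider the join of $K_2$ with a large matching, a family of degree $5$. In a copy of $T$ the vertex $v$ would lie in the $K_2$. So would $u$, which has three neighbours other than $v$. The leg on three vertices would then lie in the matching, which is impossible. So $T$ admits $m$ whenever $b=2$, a contradiction.

Hence $b\ge3$, and $\mathsf P(k-\ell-1,p/2)$ is $T$-free by Lemma~\ref{lem:free}(ii). By~\eqref{eq:g},
\[k-m+p-1\le k-\ell-1\le m+p/2.\]
This forces $k=2m$, $p=2$ and $\ell=m-2$. Then $m$ is odd by Claim~\ref{cl:shape}, and $m=a+b+1\ge6$. So $k$ is exceptional.

If $a\ge3$, every branch at $v$ has at most $m-2$ vertices, so $\mathsf Q(2)$ is $T$-free. Its degree is $m-1+\frac{m+9}{2m+3}$. This exceeds $\lambda_k$, because $\frac{m+9}{2m+3}$ is larger than both $\frac6{m+2}$ and $\frac12$, while the second term in $\theta_m$ is less than $\frac12$.

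If $a=2$, then $T=D_m$. Both $\mathsf P(m+1,1)$, which has degree $m-1+\frac6{m+2}$, and $\mathsf H$ are $T$-free. So $T$ admits $\lambda_k$. \qed

\section{Proof of Theorem~\ref{thm:upper}}\label{sec:upper}
Fix an odd $m\ge7$. Write $\theta=\theta_m$, $\lambda=m-1+\theta$ and $\varepsilon=(1+\theta)/(m-4)$. Then $\theta\le2/3$ and $\varepsilon<1$. The two terms in the definition of $\theta$ give
\begin{equation}\label{eq:theta}
\theta(m+2)\ge6\qquad\text{and}\qquad m-8-\theta(2m+3)\le\varepsilon.
\end{equation}
In particular $\theta(m+1)>5$. To find a copy of $D_m$ we specify a path $uzv$, a path with $m-2$ further vertices starting at $v$ (the leg), two leaves at $v$, and $m-3$ leaves at $u$.

\subsection{Graphs with a tail}
\begin{proposition}\label{prop:tail}
Let $G$ be obtained from a connected graph by adding an $(m-2)$-tail. If $G$ is $D_m$-free, then $2e(G)\le\lambda|G|$.
\end{proposition}

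\begin{proof}
Fix a breadth-first search tree rooted at the free end of the tail. The words depth, parent and child refer to this tree. Any path from a vertex off the tail to the root is long enough to supply the leg.

Call a vertex \emph{light} if its degree is at most three. A \emph{cell} is a component of the graph obtained by deleting the light vertices. In each cell $C$ fix a vertex of least depth, its \emph{top}. The parent of the top is light, and we call it the \emph{gate} of $C$. A vertex is the gate of at most two cells. We write $N_C$ and $d_C$ for neighbourhoods and degrees within $C$, and $d$ for degrees in $G$.

We now define \emph{dense} cells and \emph{special} vertices. For $y\in C$, let $\sigma(y)$ be the number of special children of $y$, and put
\[
f(y):=d_C(y)+(1+\varepsilon)\sigma(y),\qquad\xi(C):=\sum_{y\in C}\big(f(y)-\lambda\big).
\]
The cell $C$ is dense if $\xi(C)>0$. A vertex is special if it is the gate of two dense cells. This is a valid recursion, since $\xi(C)$ depends only on cells whose tops are deeper than that of $C$. The neighbours of a special vertex are its parent and the tops of its two cells.

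Let $\widehat C$ be the smallest set containing $C$ such that, whenever it contains the non-light parent of a special vertex, it also contains that special vertex and its two cells. Thus $\widehat C$ is a union of cells and special vertices, and it contains all neighbours of these special vertices. So no non-light vertex outside $\widehat C$ has a neighbour in $\widehat C$. Also, every vertex of $\widehat C\setminus C$ is deeper than the top of $C$. Call $C$ \emph{good} if $G[\widehat C]$ contains a path on $m-1$ vertices starting at the top of $C$, together with two neighbours of the top that are off this path.

\begin{claim}\label{cl:special}
If both cells of a special vertex $w$ are good, then every neighbour of $w$ has degree at most $m-3$.
\end{claim}

\begin{poc}
Suppose that a neighbour $u$ of $w$ has degree at least $m-2$. Let $C$ be a cell with gate $w$ whose top $v$ differs from $u$. Neither $u$ nor $w$ lies in $\widehat C$, and $u$ has no neighbour in $\widehat C$. Since $C$ is good, the path $uwv$ extends to a copy of $D_m$.
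\end{poc}

\begin{claim}\label{cl:cell}
Every dense cell $C$ is good, and if $x$ is its top, then
\begin{equation}\label{eq:xi}
\xi(C)\le2\min\{d(x)-1,m\}-(m-1)-\theta(m+1).
\end{equation}
\end{claim}

\begin{poc}
We use induction, treating cells with deeper tops first. If $y\in C$ has $\sigma(y)>0$, then Claim~\ref{cl:special} gives
\begin{equation}\label{eq:medium}
d_C(y)+\sigma(y)\le d(y)\le m-3.
\end{equation}
Also $\sigma(y)\le m-4$, as $y$ has a parent. So $f(y)\le m-3+(m-4)\varepsilon=\lambda-1$. Hence
\begin{equation}\label{eq:f}
f(y)\le\max\{d_C(y),\lambda-1\}\quad\text{for all }y\in C,
\end{equation}
where $m-2<\lambda-1<m-1$. Since $C$ is dense, some vertex has $d_C(y)\ge m$. Thus $|C|\ge m+1$ and $\theta|C|>5$.

Let $w$ be the gate of $C$, and let $R$ be the tree path from $w$ to the root. By the choice of $x$, no vertex of $R-w$ has a neighbour in $C$. We use the following observation repeatedly.
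\begin{itemize}
\item[$(*)$] Let $uzv$ be a path in $C$, and let $P$ be a shortest $v$--$x$ path of $C$. Suppose that $P$ misses $u$ and $z$, and that $d(v)\ge5$ or $uv\notin E(G)$. Then $|N_C(u)\setminus V(P)|\le m-1$.
\end{itemize}
Indeed, take the leg along $vR$ if $v$ is adjacent to $w$, and along $PR$ otherwise. Exactly one neighbour of $v$ lies on this route, so $v$ has two further neighbours other than $u$ and $z$ to serve as leaves. If $|N_C(u)\setminus V(P)|\ge m$, then $m-3$ leaves remain for $u$.

Let $A=N_C(x)$. Let $B$ be the set of vertices at distance two from $x$ in $C$, and let $B_1$ consist of the vertices of $B$ with exactly one neighbour in $A$. Then
\begin{equation}\label{eq:far}
d_C(y)\le m-1\ \text{ for }y\in C\setminus(A\cup\{x\}),\qquad d_C(y)\le m-3\ \text{ for }y\in B_1.
\end{equation}
The first bound is $(*)$ applied along a shortest path from $y$ to $x$. For the second, let $z$ be the neighbour of $y$ in $A$. The vertex $x$ has two neighbours other than $w$ and $z$, and these are not in $N_C(y)$. So if $d_C(y)\ge m-2$, then $yzx$ extends to a copy of $D_m$ with its leg along $R$.

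Next,
\begin{equation}\label{eq:hub}
\text{if $d(x)\ge5$, $u\in A$ and $d_C(u)\ge m+1$, then }N_C(u)\subseteq B_1\cup\{x\}.
\end{equation}
Indeed, $(*)$ with $v=x$ shows that $u$ has no neighbour in $A$. If $u$ shared a neighbour in $B$ with another vertex $v\in A$, then $(*)$ with $P=vx$ would give $d_C(u)\le m$.

Give each $y\in C$ the charge $f(y)$. Moving charge inside $C$ does not change $\xi(C)$. By~\eqref{eq:f} and~\eqref{eq:far}, every vertex outside $A\cup\{x\}$ starts with at most $m-1$, and a vertex of $B_1$ has at most $\lambda$ after receiving one unit. We show that the first two cases below cannot occur.

\case{1} $d(x)=4$. If $d_C(u)\le m+1$ for all $u\in A$, then
\[\xi(C)\le2|A|+f(x)-(m-1)-\theta|C|<9-6-5<0,\]
because $2|A|+f(x)\le3(|A|+\sigma(x))\le9$.

So some $u\in A$ has $d_C(u)\ge m+2$. If such a $u$ shares a neighbour in $B$ with another vertex $v\in A$, then $(*)$ forces $d(v)=4$ and $uv\in E(G)$, so $v$ has at most two neighbours in $B$. As $|A|\le3$, the vertex $u$ has at most $1+2\cdot3=7$ neighbours in $C\setminus B_1$. Let each such $u$ send one unit to each of its neighbours in $B_1$. Now all vertices of $A$ have charge at most $m+1$, and one of them has at most $7$.

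Consider the three neighbours of $x$ other than $w$. One that lies in $A$ contributes $1$ to $f(x)$ and exceeds $\lambda$ by at most $2-\theta$. One outside $A$ contributes at most $1+\varepsilon\le3-\theta$ to $f(x)$. Therefore
\[\xi(C)\le(8-\lambda)+2(3-\theta)-\lambda=16-2m-4\theta<0,\]
where for $m=7$ we use $\theta=2/3$. This is a contradiction.

\case{2} $d_C(x)\ge m+1$. Any $u\ne x$ that shares a neighbour $z$ with $x$ in $C$ has at most $m-3$ neighbours in $C-x$. Otherwise we could choose $m-3$ leaves for $u$, then two leaves for $v=x$, and take the leg along $R$. So $d_C(y)\le m-3$ for all $y\in B$, and every $u\in A$ with $d_C(u)\ge m-1$ has $d_C(u)-1$ neighbours in $B$.

Let $x$ send one unit to each vertex of $A$. Let each $u\in A$ send to each of its neighbours in $B$ the amount $2/(m-2)$ if $d_C(u)\in\{m-1,m\}$, and one unit if $d_C(u)\ge m+1$. Then $x$ ends with $0$. A vertex $u\in A$ ends with at most $\lambda$, $m-1$ or $2$, according as $d_C(u)\le m-2$, $d_C(u)\in\{m-1,m\}$ or $d_C(u)\ge m+1$. A vertex of $B$ that receives a whole unit from one neighbour lies in $B_1$ by~\eqref{eq:hub}, so it ends with at most $\lambda$. By~\eqref{eq:medium}, any other $y\in B$ ends with at most
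\[
\Big(1+\frac2{m-2}\Big)d_C(y)+(1+\varepsilon)\sigma(y)\le(m-3)\Big(1+\max\Big\{\frac2{m-2},\varepsilon\Big\}\Big)\le\lambda,
\]
since $(m-3)\varepsilon=1+\theta+\varepsilon<2+\theta$. Hence $\xi(C)\le0$, a contradiction.

\case{3} $d(x)\ge5$ and $d_C(x)\le m$. Suppose that some $u\in A$ has $d_C(u)\ge m+1$. Let each such $u$ send one unit to each of its neighbours in $B_1$; by~\eqref{eq:hub} it keeps charge $1$. Now $A\cup\{x\}$ has at most $m+1$ vertices, all with charge at most $m$, and one of them has charge $1$. Thus
\[\xi(C)\le m(m-\lambda)+1-\lambda=2-\theta(m+1)<0,\]
a contradiction. So $\Delta(C)\le m$, and
\begin{equation}\label{eq:last}
0<\xi(C)\le d_C(x)+f(x)-(m-1)-\theta(m+1).
\end{equation}
We have $d_C(x)+f(x)\le2(d_C(x)+\sigma(x))\le2(d(x)-1)$, and also $d_C(x),f(x)\le m$. This proves~\eqref{eq:xi}. Moreover,~\eqref{eq:last} and $f(x)\le m$ give $d_C(x)\ge5$.

It remains to show that $C$ is good. Suppose that some $y\in C$ has a special child $w'$, and let $C'$ be a cell with gate $w'$. By induction $C'$ is good. The set $\widehat{C'}\subseteq\widehat C$ misses $w'$ and $y$, as its vertices are deeper, and so it misses the whole cell $C$. Follow a shortest path in $C$ from $x$ to $y$, then go through $w'$ and along the path in $\widehat{C'}$. This route contains only one vertex of $A$, or none, so $C$ is good.

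Otherwise $\sigma$ vanishes on $C$, and $2e(C)>\lambda|C|$. Pick distinct $a_1,a_2\in A$. Since $(1+\theta)|C|>m+6$,
\[2e(C-a_1-a_2)>\lambda|C|-4m>(m-2)(|C|-3).\]
By Theorem~\ref{thm:EG}, $C-a_1-a_2$ has a cycle $O$ of length at least $m-1$. Follow a shortest path in $C$ from $x$ to $O$, and then go around $O$. If $O$ meets $A\cup\{x\}$, this route misses $a_1$ and $a_2$. If not, it contains only one vertex of $A$. In either case $C$ is good.
\end{poc}

Finally, let each edge of $G$ distribute two units between its ends as follows.
\begin{itemize}
\item An edge inside a cell gives one unit to each end.
\item An edge from a special vertex to a non-light parent gives $1+\varepsilon$ to the parent and $1-\varepsilon$ to the child.
\item Any other edge with exactly one light end gives both units to that end.
\item An edge with two light ends gives both units to the parent if it is a tree edge, and one unit to each end otherwise.
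\end{itemize}
A vertex $y$ in a cell receives $f(y)$. A light vertex $w$ receives some $\mu(w)\le6$, with $\mu(w)\le4$ if its parent is light and $\mu(w)\le5-\varepsilon$ if $w$ is special. Since
\[2e(G)-\lambda|G|=\sum_C\xi(C)+\sum_{w\text{ light}}(\mu(w)-\lambda),\]
it suffices to show that $E(w):=\mu(w)-\lambda+\sum\xi(C)\le0$ for every light $w$, where this sum runs over the dense cells with gate $w$.

If there is no such cell, then $E(w)\le6-\lambda<0$.

Suppose there is exactly one, with top $x$. If the parent of $w$ is light, then~\eqref{eq:xi} and~\eqref{eq:theta} give
\[E(w)\le4-\lambda+m+1-\theta(m+1)=6-\theta(m+2)\le0.\]
If the parent $v$ of $w$ is not light, then $d(x)\le m-1$. Otherwise $xwv$ would extend to a copy of $D_m$ with its leg along the tree path from $v$ to the root. Hence
\[E(w)\le6-\lambda+m-3-\theta(m+1)=4-\theta(m+2)<0.\]

Suppose there are two. Then $w$ is special, and both tops have degree at most $m-3$ by Claims~\ref{cl:special} and~\ref{cl:cell}. By~\eqref{eq:xi} and~\eqref{eq:theta},
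\[E(w)\le5-\varepsilon-\lambda+2\big(m-7-\theta(m+1)\big)=m-8-\theta(2m+3)-\varepsilon\le0.\qedhere\]
\end{proof}

\subsection{General host graphs}
Let $G$ be a connected $D_m$-free graph on $n$ vertices. Put $k=2m$, $\ell=m-2$ and $r=(m-1)/2\ge3$. Call a vertex \emph{large} if its degree is at least $k$. When $u$ or $v$ is mapped to a large vertex, its leaves can be chosen greedily at the end.

If some $\ell$-anchor has no large vertex, then there is such an anchor with at most $2\ell$ vertices. Lemma~\ref{lem:anchor} and Proposition~\ref{prop:tail} then give $2e(G)\le\lambda n+O_m(1)$. So assume that every $\ell$-anchor has a large vertex. As $2r<\lambda$, we may also assume that $e(G)>rn+c_0$, where $c_0$ is given by Lemma~\ref{lem:petal} with $t=2k$. We derive a contradiction from each outcome of that lemma.

\case{1} $G$ has $t\ge6$ disjoint $\ell$-anchors. We claim that each large vertex $W$ has at most one neighbour that is adjacent to another large vertex. Suppose that $z_1,z_2$ are two such neighbours, adjacent to large vertices $W_1,W_2\ne W$ respectively. Some anchor $Z$ misses $W,z_1,z_2,W_1,W_2$. A shortest path from $W$ to $Z$ misses one of $z_1,z_2$, say $z_1$. Let $v$ be whichever of $W,W_1$ occurs last on this path, and let $u$ be the other. Then $uz_1v$ extends to a copy of $D_m$ whose leg follows the path into $Z$. This proves the claim.

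Let $\Lambda$ be the set of large vertices. By the claim, $\sum_y|N(y)\cap\Lambda|\le n+|\Lambda|$, which bounds the number of edges meeting $\Lambda$. The graph $G-\Lambda$ has no cycle of length at least $m-2$, so it has at most $(r-1)(n-|\Lambda|)$ edges by Theorem~\ref{thm:EG}. Hence $e(G)\le rn$, a contradiction.

\case{2} $G$ has a set $X$ and petals as in Lemma~\ref{lem:petal}. All vertices of $X$ are large, and (P3) reads $e(C,X)>|C|+r-1$. Fix a petal $C$. Some $z\in C$ has two neighbours $W_1,W_2\in X$.

Suppose that $|X|\ge3$. We take $\{u,v\}=\{W_1,W_2\}$. The leg starts from $v$, visits the vertices of $X\setminus\{u,v\}$ with a new petal before each of them, and ends in a new petal as in (P4). We stop once it has $m-2$ vertices. If $|X|\ge r+1$, we can reach $2(r-1)+1=m-2$ vertices. If $|X|\le r$, we can reach $2(|X|-2)+2(r-|X|+1)=m-3$ vertices, and we gain one more as follows. In a second petal $C'$ we have $e(C',X)>r\ge|X|$, so the vertices of $X$ do not all have the same unique neighbour in $C'$. Hence some $v\in\{W_1,W_2\}$ and some $W_3\in X\setminus\{W_1,W_2\}$ have distinct neighbours in $C'$. Passing from $v$ to $W_3$ through $C'$ uses at least two of its vertices. So $G$ contains $D_m$, a contradiction.

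Thus $X=\{W_1,W_2\}$. Let $Y\ne\emptyset$ be the set of vertices of $C$ adjacent to both $W_1$ and $W_2$. By (P2), every vertex of $C$ has at least $r+1\ge4$ neighbours in $C\cup X$. Suppose that some $z\in Y$ has a neighbour $v\in C$ with $d_C(v)\ge3$, and let $S$ be the component of $C-z$ containing $v$. Then $S$ has a neighbour in $X$, since otherwise (P2) and Theorem~\ref{thm:EG} would give a cycle of length at least $m$ in $C$. Take a shortest path from $v$ to $X$ through $S$, ending at $W_2$ say. The vertex $v$ has two neighbours in $C-z$ off this path: either the path is a single edge, or $d_C(v)\ge4$. By (P4) the path continues from $W_2$ through $2r-2=m-3$ vertices of a new petal. So $W_1zv$ extends to a copy of $D_m$, a contradiction.

Therefore every neighbour in $C$ of a vertex of $Y$ has degree at most two in $C$, and so lies in $Y$ itself. As $C$ is connected, $Y=V(C)$ and $\Delta(C)\le2$. Then $e(C)+e(C,X)\le3|C|\le r|C|$, contradicting (P2). This completes the proof of Theorem~\ref{thm:upper}. \qed

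\section{Proof of Theorem~\ref{thm:stab}}\label{sec:stab}
The sufficiency of the condition follows from Theorem~\ref{thm:lower} and the next bound.

\begin{proposition}
Let $T$ be a $k$-vertex tree with a leg on $\ell\ge3$ vertices, whose deletion leaves a tree $T'$ with a colour class $S$ of size $q\ge1$. Then
\[\rho(T)\le\max\big\{\ell+2q+1,\ k-\ell+20\sqrt{qk}\big\}.\]
\end{proposition}

\begin{proof}
Let $v$ be the vertex of $T'$ at which the leg is attached. Put $\beta=k-\ell+20\sqrt{qk}$, $j=\lceil\sqrt{k/q}\,\rceil$ and $\kappa=3q+\ceil{k/j}$. Then $qj\le2\sqrt{qk}$ and $\kappa\le5\sqrt{qk}$.

We first show that a connected graph $F$ of average degree more than $\beta$, with an $\ell$-tail added, contains $T$. By Theorem~\ref{thm:Mader}, $F$ has a $(\kappa+1)$-connected subgraph $H$ of average degree more than $\beta-2\kappa$. Let $x\in H$ be the end of a shortest path from the tail to $H$. Form $T''$ from $T'$ by adding $j$ leaves at each vertex of $S$. The average degree of $H-x$ exceeds $\beta-2\kappa-2\ge|T''|$, so $H-x$ contains $T''$ by Theorem~\ref{thm:ES}.

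Let $K$ consist of $v$, the set $S$, and the vertices outside $S$ of degree at least two in $T'$. There are at most $q-1$ vertices of the last kind, so $|K|\le2q$. By Menger's theorem, $H$ has at least $\kappa-2q\ge q+k/j$ internally disjoint $v$--$x$ paths that miss $K\setminus\{v\}$. One of them meets $T''-v$ in at most $(k+qj)/(q+k/j)=j$ vertices. These are leaves attached to $S$, so a copy of $T'$ meets the path only in $v$. Continuing the path from $x$ into the tail gives a copy of $T$.

Now let $G$ be a connected $T$-free graph on $n$ vertices. Put $r=\ceil{\ell/2}+q$, and let $t\ge2k$. If $G$ has $t$ disjoint $\ell$-anchors, then one of them has degree sum at most $2e(G)/t$. Lemma~\ref{lem:anchor} gives
\begin{equation}\label{eq:avg}
2e(G)\le\beta n+(\beta\ell+2)\cdot2e(G)/t.
\end{equation}

Suppose instead that $G$ has a set $X$ and petals as in Lemma~\ref{lem:petal}. By (P3), each petal has a vertex with at least $q+1$ neighbours in $X$. For some $(q+1)$-set $Y\subseteq X$, at least $t$ petals have a vertex adjacent to all of $Y$. Embed $T'$ with $S$ in $Y$ and the other class on these vertices. Start the leg at $v$, moving first to the unused vertex of $Y$ if $v\notin S$. Then visit the vertices of $X\setminus Y$ through new petals, and finish as in (P4). In this way we can reach
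\[2(|X|-q-1)+2(r-|X|+1)=2(r-q)\ge\ell\]
vertices, so $G$ contains $T$, a contradiction.

By Lemma~\ref{lem:petal}, either~\eqref{eq:avg} holds or $e(G)\le rn+c_0$. Letting $n\to\infty$ and then $t\to\infty$ gives $\rho(T)\le\max\{2r,\beta\}$.
\end{proof}

For necessity, suppose that $T=T_k$ has $\rho(T)=(1/2+o(1))k$. Complete bipartite hosts give $\alpha(T)\le(1/4+o(1))k$. So for large $k$ the tree is not a path, and if it has only one fork, then that fork has degree at least four. Let $\ell=\ell(T)$. Let $p=p(T)$ if $T$ has at least two forks, and $p=1$ otherwise. By Lemma~\ref{lem:free}(i) and (ii), $\rho(T)\ge g(k-\ell-1,p)$.

A leg and a link are disjoint paths, so $\ell+p\le2\alpha(T)+2\le(1/2+o(1))k$. Write $\ell=(1/2-\eta)k$. Then $\eta\ge-o(1)$ and $p\le(\eta+o(1))k$, so
\[
\frac{\rho(T)}k\ge\frac{(1/2+\eta)^2}{1/2+2\eta}-o(1)=\frac12+\frac{\eta^2}{1/2+2\eta}-o(1).
\]
Hence $\eta=o(1)$. A longest leg contains at least $(\ell-1)/2=(1/4-o(1))k$ vertices of the smaller colour class, and so only $o(k)$ of them remain when it is deleted. \qed

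\section{Concluding remarks}\label{sec:end}
Theorem~\ref{thm:main} gives the exact coefficient of $n$ for every $k$, but we have not determined the term $O_k(1)$. For non-exceptional $k$ we have also not listed all trees with $\rho(T)=\lambda_k$. There can be more than one, as the broom theorem of~\cite{JLS} shows.

Jiang, Liu and Salia~\cite{JLS} asked which parameters of a tree govern its connected extremal number. Theorem~\ref{thm:stab} answers this at the bottom of the range, where the longest leg and the smaller colour class suffice. The general question remains open. The trees $D_m$ indicate that an exact formula for $\rho(T)$ would be intricate: within this one family the best host changes from $\mathsf P(m+1,1)$ to $\mathsf H$ at $m=21$.

\end{document}
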